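# On the exact rate in the functional central limit theorem for the Euler characteristic with applications to the bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the uniform Kantorovich–Wasserstein distance between the Euler characteristic curve of a random geometric complex in the critical regime and its Gaussian approximation. For the Čech filtration it is of order $n^{-1/2}\log n$. For the Vietoris–Rips filtration in dimension $d\ge2$ it is governed by the largest jump of the curve and equals $n^{-1/2+\Theta(1/\log\log n)}$. The results hold for Poisson and binomial samples from any bounded density on $\mathbb R^d$. Up to this rate, the error of the smooth bootstrap for the whole curve is at most linear in the $L^1$-error of the density estimate.

## 1 Introduction

This paper asks how fast the Euler characteristic (EC) curve of a random point cloud becomes Gaussian. We consider
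$$\bar\chi_{\kappa,n}(t)=n^{-1/2}\big(\chi(\mathcal K_{t,n})-\mathbb E\chi(\mathcal K_{t,n})\big),\qquad t\in[0,T],\tag{1.1}$$
where $\mathcal K_{t,n}$ is the Čech or Vietoris–Rips complex of a Poisson or binomial sample with density $\kappa$, rescaled by $n^{1/d}$.

Thomas and Owada [18] proved a functional central limit theorem (FCLT) for the Vietoris–Rips complex of a Poisson sample. Krebs, Roycraft and Polonik [12] covered both filtrations and both sampling schemes, for densities on $[0,1]^d$ that are uniform limits of blockwise constant ones. They also obtained the rate $n^{-1/2}$ at a fixed $t$; see Shi et al. [17] for another approach. Roycraft et al. [16] treat the finite-dimensional smooth bootstrap for stabilizing statistics. We know of no earlier rate in the FCLT.

For two densities at supremum distance $\epsilon$, Theorem 3.3 of [12] bounds the distance between the corresponding processes by
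$$C\big(\sqrt{J\epsilon}+\sqrt{n/J}\,\epsilon\big),\qquad J\in\mathbb N.\tag{1.2}$$
This can tend to zero only if $\epsilon=o(n^{-1/3})$.

We find the exact order of the error in the Gaussian approximation of (1.1). For the Čech filtration it is the rate $n^{-1/2}\log n$ of Komlós, Major and Tusnády (KMT) [11] for the classical empirical process. For the Vietoris–Rips filtration with $d\ge2$, no bound of the form $n^{-1/2}(\log n)^C$ holds. As a consequence we replace (1.2) by $C\|\kappa-\nu\|_1+n^{-1/2+o(1)}$.

Sharp strong approximations under dependence were obtained by Berkes et al. [3] and by Bonnerjee and Karmakar [5]. They concern partial sums indexed by the domain of summation, whereas here each summand is itself a random path. The functional Stein method of Barbour et al. [1] allows general dependence, but does not reach the KMT rate even for random walks.

Our proof draws on several known ideas. Isolated pairs of points contribute a classical empirical process, which the KMT theorem turns into a Brownian component; Penrose and Peres [14] extract an independent component in a similar way to prove local limit theorems. We then compare the remainder with a Gaussian process, using the dyadic ordering of [11], Hermite expansions as in Zhai [20] and Bonis [4], and an iterated neighbourhood expansion in the spirit of Tikhomirov [19]. This comparison, Proposition 4.5, is the main technical step. The binomial case follows by conditioning, compare Holst [9]. The lower bounds use an argument of Erdős–Rényi type [7] and antipodal configurations related to those of Chambers et al. [6] and Goff [8].

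Section 2 fixes the notation and Section 3 states the results. The proofs are in Section 4 and Appendix A.

## 2 Notation and definitions

Fix $d\ge1$ and $T,R>0$. Let $\mathcal B_R$ be the set of probability densities on $\mathbb R^d$ that are bounded by $R$. For $\kappa\in\mathcal B_R$ put
$$B_1(\kappa,\epsilon)=\{\nu\in\mathcal B_R:\|\kappa-\nu\|_1\le\epsilon\},\qquad \omega_\kappa(h)=\sup_{|y|\le h}\|\kappa(\cdot+y)-\kappa\|_1 .$$
Translation is continuous in $L^1$, so $\omega_\kappa(h)\to0$ as $h\to0$.

The filtration time $r(\sigma)$ of a finite set $\sigma$ is the radius of its smallest enclosing ball in the Čech case, and its diameter in the Vietoris–Rips case. Thus
$$\chi(\mathcal K_t(P))=\sum_{\emptyset\ne\sigma\subseteq P}(-1)^{\#\sigma-1}\mathbf 1\{r(\sigma)\le t\}.$$

For $\nu\in\mathcal B_R$, let $\eta$ be a Poisson process with intensity $\lambda(x)=\nu(n^{-1/d}x)$, and let $N=\#\eta$. In the *Poisson scheme*, $\mathcal K_{t,n}=\mathcal K_t(\eta)$. In the *binomial scheme*, $\eta$ is conditioned on $N=n$. In both, $\bar\chi_{\nu,n}$ is given by (1.1). We write $H_{\nu,n}$ for the largest absolute jump of the Poisson curve $t\mapsto\chi(\mathcal K_t(\eta))$ on $(0,T]$, and set
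$$L_{\nu,n}=\log n+\mathbb EH_{\nu,n}.$$

In the Poisson scheme, $\mathfrak G_{\nu,n}$ is the centred Gaussian process with the covariance of $\bar\chi_{\nu,n}$. In the binomial scheme, $\mathfrak G_{\nu,n}$ is that same process conditioned to vanish at $t=0$. Both have continuous versions by Lemma 4.7.

For random elements of $\mathfrak D=D([0,T])$, let $d_W^{\mathfrak D}(X,Y)=\sup_g|\mathbb Eg(X)-\mathbb Eg(Y)|$. The supremum is over all Skorohod-measurable $g$ that are $1$-Lipschitz for the supremum norm.

## 3 Main results

All statements apply to both filtrations and both sampling schemes. Constants depend only on $d,T,R$ and $\kappa$.

### 3.1 Approximation and central limit theorems

**Theorem 3.1 (Exact rate of Gaussian approximation).** *Let $\kappa\in\mathcal B_R$. There are $\epsilon_0,c,C>0$ and $n_0$ such that, for all $\nu\in B_1(\kappa,\epsilon_0)$ and $n\ge n_0$,*
$$c\,\frac{L_{\nu,n}}{\sqrt n}\le d_W^{\mathfrak D}(\bar\chi_{\nu,n},\mathfrak G_{\nu,n})\le C\,\frac{L_{\nu,n}}{\sqrt n}.\tag{3.1}$$

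(i) *For the Čech filtration, and for $d=1$, we have $\log n\le L_{\nu,n}\le\log n+1$.*

(ii) *For the Vietoris–Rips filtration with $d\ge2$, we have $n^{c/\log\log n}\le L_{\nu,n}\le n^{C/\log\log n}$.*

*The lower bound in (3.1) remains true if $\mathfrak G_{\nu,n}$ is replaced by any continuous centred Gaussian process $G$ with $\mathbb E(G(t)-G(s))^2\le K|t-s|$. Then $c$ and $n_0$ also depend on $K$.*

We write $r_n=n^{-1/2}\log n$ in case (i) and $r_n=n^{-1/2+C/\log\log n}$ in case (ii). Passing to a Gaussian process that does not depend on $n$ adds a bias term.

**Theorem 3.2 (Functional central limit theorem).** *For every $\kappa\in\mathcal B_R$ there is a continuous centred Gaussian process $\mathfrak G_\kappa$ such that, for $n\ge n_0$,*
$$c\,\frac{L_{\kappa,n}}{\sqrt n}\le d_W^{\mathfrak D}(\bar\chi_{\kappa,n},\mathfrak G_\kappa)\le C\Big(\frac{L_{\kappa,n}}{\sqrt n}+\omega_\kappa(n^{-1/d})\Big).$$
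*In particular, $\bar\chi_{\kappa,n}\to\mathfrak G_\kappa$ in distribution in the Skorohod $J_1$-topology.*

So the FCLT of [12] needs neither compact support nor uniform approximation by blockwise constant densities. If $\kappa$ has bounded variation, as the uniform density on the cube does, then $\omega_\kappa(h)\le Ch$, and the two bounds match for $d\le2$. We do not claim that the bias term is sharp in general.

**Theorem 3.3 (Functional approximation).** *For $\nu\in B_1(\kappa,\epsilon_0)$ and $n\ge n_0$,*
$$d_W^{\mathfrak D}(\bar\chi_{\kappa,n},\bar\chi_{\nu,n})\le C\big(\|\kappa-\nu\|_1+r_n\big).\tag{3.2}$$
*The first term is optimal. If $\|\kappa\|_\infty<R$, then for every small $\epsilon>0$ there is $\nu\in\mathcal B_R$ with $\|\kappa-\nu\|_1=\epsilon$ and $\liminf_nd_W^{\mathfrak D}(\bar\chi_{\kappa,n},\bar\chi_{\nu,n})\ge c\epsilon$.*

For densities on the unit cube with $r_n^2\ll\|\kappa-\nu\|_\infty\ll1$, this improves on (1.2), and also on the fixed-time bound $C\|\kappa-\nu\|_\infty^{1/2}$ of [12, Theorem 3.1].

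### 3.2 The bootstrap

The smooth bootstrap of [12, 16] resamples from a density estimate $\hat\kappa_n$. Given the data, the bootstrap process $\bar\chi_n^*$ has the law of $\bar\chi_{\hat\kappa_n,n}$.

**Theorem 3.4 (Functional validity of the smooth bootstrap).** *Let $\kappa\in\mathcal B_R$. Suppose that, almost surely, $\hat\kappa_n\in\mathcal B_R$ for large $n$ and $\|\hat\kappa_n-\kappa\|_1\to0$. Then, almost surely for large $n$,*
$$d_W^{\mathfrak D}(\bar\chi_n^*,\bar\chi_{\kappa,n})\le C\big(\|\hat\kappa_n-\kappa\|_1+r_n\big).$$
*If the assumptions hold in probability, the bound holds with probability tending to one.*

For example, suppose that $\hat\kappa_n$ attains the usual rate $(n^{-1}\log n)^{p/(d+2p)}$ for a $p$-smooth density on $[0,1]^d$. Then the bootstrap attains the same rate, for every $p>0$. The corresponding result in [12] requires $p>d$ and gives $n^{-(p-d)/(4d+8p)}$ up to logarithms.

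## 4 Technical results

*Convention about constants.* We write $\ell=\log n$, $H=H_{\nu,n}$ and $L=L_{\nu,n}$. We assume that $n$ is large and that $\nu\in B_1(\kappa,\epsilon_0)$, with $\epsilon_0$ from Lemma 4.3. The constants $c,C$ may change between occurrences but never depend on $n$ or $\nu$.

*Convention about time.* We use the time $u=(t/T)^d\in[0,1]$ and put $u(\sigma)=(r(\sigma)/T)^d$. A signed measure $\zeta$ on $[0,1]$ is identified with the function $u\mapsto\zeta([0,u])$, and $|\zeta|$ is its variation measure. Let $\mu=\delta_0+\mathrm{Leb}$ and
$$\|f\|_*=\sup_u|f(u)-f(0)|+\ell\,|f(0)|\ \ge\ \|f\|_\infty .$$
The Kantorovich–Wasserstein distance for this norm is $d_*$.

*Gaussian processes.* For a process $Y$, we write $Y^G$ for a centred Gaussian process with the same covariance. If $G$ is continuous and centred Gaussian with $\operatorname{Var}(G(u)-G(v))\le Cn|u-v|$ and $\operatorname{Var}G(u)\le s^2$, then Dudley's entropy bound gives
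$$\mathbb E\|G\|_\infty\le Cs\sqrt{\log(2+n/s^2)}.\tag{4.1}$$

*Cubes.* Tile $\mathbb R^d$ by cubes $Q_z$, $z\in\mathbb Z^d$, of side $16T$. Let $B_z$ be the ball of radius $T$ about the centre of $Q_z$. Let $N_z$ be the number of points of $\eta$ in $Q_z$ and the cubes touching it, and put $w_z=\mathbb EN_z$. Then $w_z\le C$ and $\sum_zw_z=3^dn$.

### 4.1 Continuity properties of the filtration time

Call a simplex *minimal* if every proper nonempty subset has a smaller filtration time. Minimal simplices have at most $d+1$ vertices. In the Vietoris–Rips case they are the vertices and the edges.

**Lemma 4.1.** (a) *For $k\ge2$, the image of Lebesgue measure under $(y_2,\dots,y_k)\mapsto u(\{0,y_2,\dots,y_k\})$ has density at most $C^k$ on $[0,1]$.*

(b) *Let $\tau\ne\emptyset$ be finite and let $I\subseteq(0,1]$ be an interval. The set of $x\notin\tau$ for which $\tau\cup\{x\}$ is minimal and $u(\tau\cup\{x\})\in I$ has volume at most $C|I|^{1/2}$.*

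*Proof.* (a) By homogeneity, the image has distribution function $v_ku^{k-1}$ with $v_k\le|B(0,2T)|^{k-1}$.

(b) In the Vietoris–Rips case the set is empty or an annulus of volume $C|I|$. In the Čech case we may assume that $I$ corresponds to filtration times $(s,t]$ with $s\ge r(\tau)$. Put $D_s=\bigcap_{y\in\tau}B(y,s)$. Then $\{x:r(\tau\cup\{x\})\le s\}=D_s+B(0,s)$, a convex set of diameter at most $4t$.

Let $x\in D_t\setminus D_s$ and let $p$ be its nearest point in $D_s$. Some $y\in\tau$ satisfies $|p-y|=s$ and $\langle x-p,p-y\rangle\ge0$, since otherwise $p$ could be moved towards $x$ within $D_s$. Hence $t^2\ge|x-y|^2\ge|x-p|^2+s^2$. So $D_t+B(0,t)$ lies within distance $2\sqrt{t^2-s^2}$ of $D_s+B(0,s)$. By Steiner's formula, the difference of the two sets has volume at most $Ct^{d-1}\sqrt{t^2-s^2}\le C(t^d-s^d)^{1/2}$. ∎

Of two distinct simplices, one has a vertex outside the other. So by (b), almost surely the minimal simplices of $\eta$ with times in $(0,1]$ have distinct times. The Poisson curve is therefore the measure
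$$\xi=\sum_{\tau\text{ minimal},\ u(\tau)\le1}e(\tau)\,\delta_{u(\tau)},\qquad e(\tau)=\sum_{\tau\subseteq\sigma\subseteq\eta,\ r(\sigma)=r(\tau)}(-1)^{\#\sigma-1}.$$
Let $\xi_z$ be the part of this sum in which the lexicographically first vertex of $\tau$ lies in $Q_z$. It depends only on the points within distance $2T$ of $Q_z$, and $|\xi_z|([0,1])\le2^{N_z}$. Its atoms in $(0,1]$ have size at most $H$.

**Lemma 4.2 (Moment bounds).** *Let $x,y,z\in\mathbb Z^d$.*

(a) *For nondecreasing $f\ge0$ and Borel sets $B\subseteq[0,1]$,*
$$\mathbb E\big[f(N_x)|\xi_z|(B)\big]\le Cw_z\,\mu(B)\,\|f(N_x+d+1)\|_{L^2(\mathbb P)}.$$

(b) *For $q>0$ and intervals $I,I'\subseteq(0,1]$ of equal length,*
$$\mathbb E\big[e^{qN_x}(|\xi_y|\otimes|\xi_z|)\{(u,v)\in I\times I':u\ne v\}\big]\le C_q(w_y+w_z)|I|^{3/2}.$$

(c) *With probability at least $1-Cn^{-2}$, no $\xi_z$ has more than $k_0=2^{14(d+1)}$ atoms in a subinterval of $(0,1]$ of length $n^{-1/2}$.*

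*Proof.* We bound each $|e(\tau)|$ by $2^{N_z}$ and apply the multivariate Mecke formula [13, Theorem 4.4], separately for each of the finitely many ways in which the simplices can share vertices. Only boundedly many points are added, so the exponential factors have bounded moments. It remains to estimate the integrals over the vertices.

For one simplex, integrate the vertex in $Q_z$ against $\lambda$, use $\lambda\le R$ for the others, and apply Lemma 4.1(a). This gives $Cw_z\mu(B)$, and (a) follows from the Cauchy–Schwarz inequality.

In (b) the two simplices are distinct. Integrating first over a vertex that belongs to only one of them gives $C|I|^{1/2}$, by Lemma 4.1(b). The other simplex then contributes at most $C(w_y+w_z)|I|$.

For (c), among more than $k_0$ minimal simplices we can choose $14$ in succession, each with a vertex outside all earlier ones. Integrating in reverse order shows that $\xi_z$ has more than $k_0$ atoms in a given interval $I$ with probability at most $Cw_z|I|^7$. Now sum over $z$ and over $O(\sqrt n)$ overlapping intervals of length $2n^{-1/2}$. ∎

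### 4.2 Isolated configurations

Fix $a>0$ such that $\{\kappa\ge2a\}$ has positive volume. Call $Q_z$ *good* if $|Q_z\cap\{\lambda<a\}|\le|B_z|/24$.

**Lemma 4.3.** *For sufficiently small $\epsilon_0$, the number of good cubes lies between $cn$ and $Cn$. There is a constant $p>0$ such that, for each good cube, the law of $\eta\cap Q_z$ dominates $p(\Pi_1+\Pi_2)$, where $\Pi_1,\Pi_2$ are probability measures with these properties.*

* *Under $\Pi_1$ there are exactly two points, both within $5T$ of the centre. The time $U_z$ of their edge is uniform on $(0,2]$.*
* *Under $\Pi_2$ the number $V_z$ of points is Bernoulli$(1/2)$. The point, if present, lies in $B_z$.*

*Proof.* By the Lebesgue density theorem, there are at least $2cn$ cubes in which $\{\kappa(n^{-1/d}\cdot)<2a\}$ has volume at most $|B_z|/48$. The set where $\kappa(n^{-1/d}\cdot)\ge2a$ and $\lambda<a$ has volume at most $n\epsilon_0/a$. So at most $C\epsilon_0n$ of these cubes fail to be good. The upper bound on the number of good cubes follows from $\int\lambda=n$.

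In a good cube, $\int_{B_z}\lambda(x)\lambda(x+v)\,dx\ge a^2|B_z|/2$ for all $|v|\le4T$. Also $\exp(-\int_{Q_z}\lambda)\ge c$. Restrict the law of $\eta\cap Q_z$ to two-point configurations that meet $B_z$ and have edge time at most $2$. By polar coordinates, the edge time then has a density bounded below on $(0,2]$. Reweighting by the reciprocal of this density gives $\Pi_1$. Finally, both the empty configuration and a single point in $B_z$ have probability at least $c$, which gives $\Pi_2$. ∎

Using this mixture decomposition, independently for each good cube, we label the cube $1$ or $2$ with probability $p$ each. Given label $i$, the configuration has law $\Pi_i$. The number $m_i$ of cubes labelled $i$ is binomial with mean $m\asymp n$. In particular, $\mathbb P(m_i<m/2)\le e^{-cn}$.

Let $\mathcal G$ be generated by the labels and by the points in unlabelled cubes. Given $\mathcal G$, all $U_z$ and $V_z$ are independent. Up to time $T$, the points of a labelled cube are not joined to any outside point. Hence
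$$\xi=\tilde\xi+\sum_{\text{label }2}(V_z-\tfrac12)\delta_0,\qquad \tilde\xi=\sum_z\zeta_z-\sum_{\text{label }1}\big(\delta_{U_z}-\tfrac12\mathrm{Leb}\big)\big|_{(0,1]}.\tag{4.2}$$
Here $\zeta_z=\mathbb E[\xi_z\mid\mathcal G]$ equals $2\delta_0-\frac12\mathrm{Leb}$ for label $1$, equals $\frac12\delta_0$ for label $2$, and equals $\xi_z$ otherwise. Conditioning on $\mathcal G$ shows that, for bounded measurable $\varphi$,
$$\operatorname{Var}\int\varphi\,d\xi\ \ge\ m\Big(\tfrac12\int_0^1\varphi^2-\tfrac14\Big(\int_0^1\varphi\Big)^2\Big)+\tfrac m4\varphi(0)^2\ \ge\ \tfrac m4\int\varphi^2d\mu.\tag{4.3}$$

**Lemma 4.4 (The largest jump).** *In case (i) of Theorem 3.1, $H\le1$. In case (ii), $e^{c\ell/\log\ell}\le\mathbb EH\le e^{C\ell/\log\ell}$. In both cases, the expected largest jump of the binomial curve is at least $\mathbb EH-C$.*

*Proof.* In the Čech case, the sum defining $e(\tau)$ runs over all $\sigma\supseteq\tau$ inside the smallest enclosing ball of $\tau$, compare [2]. It vanishes if that ball contains a further point, and equals $\pm1$ otherwise. For $d=1$ the two filtrations agree up to a factor of two in time.

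For $q\ge1$,
$$\mathbb E\max_z2^{qN_z}\le1+\sum_z\big(e^{w_z(2^q-1)}-1\big)\le Cne^{C2^q}.\tag{4.4}$$
Since $H\le\max_z2^{N_z}$, the choice $2^q=\ell$ gives the upper bound in case (ii).

For the lower bound, measure lengths in units of $T$. Let $k\ge2$, $h=1/(4k^2)$ and $4v^2=1-h^2/2$. The six points $(\pm v,jh,0,\dots,0)$, $j\in\{-1,0,1\}$, form a triangular prism at threshold $1$. This complex has six vertices, nine edges and two triangles, so $1-\chi=2$.

Rotate these points through the angles $\pi i/k$, $0\le i<k$, in the first coordinate plane. Points of different copies are at distance at most $\cos(\pi/2k)+2h\le1-2h$. So any $k'$ of the copies span the join of $k'$ prisms. As $1-\chi$ is multiplicative under joins, they have $1-\chi=2^{k'}$. All distances differ from $1$ by at least $h^2/5$. The complex is therefore unchanged if each point moves within a ball of radius $h^2/20$, and these balls are disjoint.

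Place the centre of this configuration at a uniform point of $B_z$, where $Q_z$ is good. By Markov's inequality, a given small ball has more than half of its volume in $\{\lambda<a\}$ with probability at most $1/12$. So for some position, $k'=\lceil k/2\rceil$ copies have no such ball. The probability that $\eta\cap Q_z$ consists of exactly one point in each of their balls is at least $c(ck^{-4d})^{6k'}$. This exceeds $n^{-1/2}$ if $k=\lfloor c'\ell/\log\ell\rfloor$ with $c'$ small.

With probability at least $1-e^{-c\sqrt n}$, this event occurs in some good cube. The EC of that isolated cluster moves from $6k'$ to $1-2^{k'}$ in at most $18k'^2$ jumps. Hence $H\ge2^{k'}/(18k'^2)$, which proves the lower bound.

Finally, obtain a binomial sample from $\eta$ by deleting $N-n$ uniformly chosen points or by adding $n-N$ independent ones. The largest jump is determined by the points in a ball of radius $2T$. Given $\eta$, these points are altered with probability at most $C|N-n|(1+\max_zN_z)/n$. The expected loss is at most $Cn^{-1/2}\|\max_z4^{N_z}\|_{L^2(\mathbb P)}$, which is bounded by (4.4). ∎

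### 4.3 Asymptotic normality

For $u\in(0,1]$, let $I_j(u)$ be the dyadic interval $((i-1)2^{-j},i2^{-j}]$ containing $u$. A *dependency graph* is a graph on the index set such that disjoint subfamilies not joined by an edge are independent. The next result is proved in Appendix A.

**Proposition 4.5 (Gaussian comparison).** *Let $(\zeta_z)$ be a countable family of random finite signed measures on $[0,1]$, with a dependency graph of maximal degree at most $K$. Put $\zeta=\sum_z\zeta_z$ and $M_z=1+|\zeta_z|([0,1])$. Let $0\le w_z\le K$ and $\sum_zw_z\le Kn$. Assume that, for all indices $x,y,z$, all $q\in\mathbb N$, all Borel sets $B$ and all intervals $I,I'\subseteq(0,1]$ of equal length,*
$$\mathbb E\big[M_x^q|\zeta_z|(B)\big]\le K_qw_z\mu(B),\tag{H1}$$
$$\mathbb E\big[M_x^q(|\zeta_y|\otimes|\zeta_z|)\{(u,v)\in I\times I':u\ne v\}\big]\le K_q(w_y+w_z)|I|^{3/2}.\tag{H2}$$
*Let $W(u)=\sqrt{\beta n}\,(Z_0+\mathbb B(u))$, where $K^{-1}\le\beta\le K$, and where the standard normal $Z_0$ and the Brownian motion $\mathbb B$ are independent of each other and of everything else.*

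*There are $A,C$, depending only on $K$ and $(K_q)$, such that the following holds for large $n$. Define $J$ by $2^J\le\beta n/(A\ell)<2^{J+1}$. Let $j_z$ be the largest integer with $2^{j_z}M_z^2\le2^J$. Put $\rho_z(u)=|\zeta_z|(I_{j_z}(u))$ if $j_z\ge0$, and $\rho_z(u)=0$ otherwise. Then*
$$d_*\big(\zeta-\mathbb E\zeta+W,\ \zeta^G+W\big)\le C\ell+2\,\mathbb E\max_u\sum_z\rho_z(u).$$

On $\{j_z=j\}$ we have $1\le4^{j+1-J}M_z^4$. So for every random variable $X\ge0$,
$$\mathbb E[X\rho_z(u)]\le\sum_{j=0}^J4^{j+1-J}\,\mathbb E\big[XM_z^4|\zeta_z|(I_j(u))\big].\tag{4.5}$$
In particular, $\mathbb E[M_z\rho_z(u)]\le Cw_z2^{-J}$.

We apply the proposition to the $\zeta_z$ from (4.2), joining $y$ and $z$ if $|y-z|_\infty\le2$. We have $|\zeta_z|\le|\xi_z|+2\mu\mathbf 1\{Q_z\text{ good}\}$, and $w_z\ge c$ for good cubes. So (H1) and (H2) follow from Lemma 4.2.

**Lemma 4.6.** *For this family, $\mathbb E\max_u\sum_z\rho_z(u)\le CL$.*

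*Proof.* Let $\Omega_0$ be the event that all $M_z\le n^{1/8}$ and that the conclusion of Lemma 4.2(c) holds. By (H1), $\mathbb P(\Omega_0^c)\le Cn^{-2}$. The variable $\sum_z|\zeta_z|([0,1])$ has mean and variance $O(n)$, so $\Omega_0^c$ contributes $O(1)$. On $\Omega_0$ we have $2^{-j_z}\le n^{-1/2}$, and hence $\rho_z(u)\le k_0(H\vee1)$.

Colour the graph with $K+1$ colours so that each class consists of independent variables. For one class and $b\ge1$, (4.5) gives
$$\mathbb E\exp\Big(b^{-1}\sum_z\rho_z(u)\wedge b\Big)\le\exp\Big(2\sum_z\mathbb E\rho_z(u)\Big)\le e^{C\ell}.$$
Only $2^J\le n$ values of $u$ matter. By Jensen's inequality,
$$\mathbb E\max_u\sum_z\rho_z(u)\wedge b\le Cb\ell.\tag{4.6}$$
In case (i), taking $b=k_0$ completes the proof.

In case (ii) take $b=\sqrt L$. Lemma 4.4 gives $b\ell\le L$ and $\log_2b\ge c\ell/\log\ell$. By the Poisson tail bound, $\mathbb P(N_z+d+1>\log_2b)\le n^{-c}$. Since $\rho_z(u)>b$ forces $2^{N_z}>b$, (4.5) and Lemma 4.2(a) yield
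$$\sum_z\mathbb P(\rho_z(u)>b)\le C\ell n^{-c}.$$
So the probability that $k_1$ members of one class exceed $b$ at a common $u$ is at most $Cn(C\ell n^{-c})^{k_1}$. This is below $n^{-2}$ for a large constant $k_1$, and this event again contributes $O(1)$. Outside it, on $\Omega_0$, the truncation in (4.6) removes at most $(K+1)k_1k_0(H\vee1)$. ∎

*Proof of Theorem 3.1.* Statements (i) and (ii) follow from Lemma 4.4. We prove (3.1) in four steps.

*Step 1: the Brownian component.* The KMT theorem [11, Theorem 3] couples $k$ independent uniform variables $U_i'$ on $[0,1]$ with a Brownian bridge $\mathfrak b$ such that
$$\mathbb E\sup_v\Big|\sum_{i\le k}(\mathbf 1\{U'_i\le v\}-v)-\sqrt k\,\mathfrak b(v)\Big|\le C\log(k+2).$$
Apply it to the variables $U_z/2$, conditionally on $\mathcal G$, and use $\mathbb E|\sqrt{m_1}-\sqrt m|\le1$. This gives $d_*(\tilde\xi,\ \zeta+\sqrt m\,\mathfrak b(\cdot/2))\le C\ell$, with $\mathfrak b$ independent of $\zeta$. By (4.2), these two processes have the same mean and covariance.

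The covariance of $\mathfrak b(\cdot/2)$ is $\frac14(u\wedge v)+\frac14(u\wedge v-uv)$. Let $Z$ be an independent standard normal variable and let $s^2\ge m/8$. Then $sZ+\sqrt m\,\mathfrak b(\cdot/2)$ has the law of $W$, with $\beta n=m/8$, plus an independent Gaussian process. Adding the same independent process to both arguments does not increase $d_*$. So Proposition 4.5 and Lemma 4.6 give
$$d_*\big(\tilde\xi-\mathbb E\xi+sZ\delta_0,\ \tilde\xi^G+sZ\delta_0\big)\le CL\qquad(s^2\ge m/8).\tag{4.7}$$

*Step 2: the Poisson scheme.* Let $\mathcal G'$ be generated by $\mathcal G$ and the $U_z$. Given $\mathcal G'$, the sum $\sum(V_z-\frac12)$ is within Wasserstein distance $C$ of $\mathcal N(0,m_2/4)$. We may therefore replace it in (4.2) by $\sqrt{m/4}\,Z$, at a cost of $C\ell$ in $d_*$. Now (4.7) with $s^2=m/4$ is the required upper bound.

*Step 3: the binomial scheme.* Put $F(u)=(\xi-\mathbb E\xi)((0,u])$ and $\tilde N=\tilde\xi(\{0\})-n$. Both are $\mathcal G'$-measurable. Thus
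$$\mathbb E[g(F)\mid N=n]=\mathbb E[g(F)D],\qquad D=\frac{\mathbb P(N=n\mid\mathcal G')}{\mathbb P(N=n)}.$$
Let $\psi_v$ be the $\mathcal N(0,v)$ density. The local limit theorem [15, Chapter VII] states that
$$\sup_{j\in\mathbb Z}\big|\mathbb P(\mathrm{Bin}(k,\tfrac12)=j)-\psi_{k/4}(j-k/2)\big|\le C/k.$$
Together with Stirling's formula, it shows that on $\{m_2\ge m/2\}$ we have $D\le C$ and
$$\big|D-\sqrt{2\pi n}\,\psi_{m/4}(\tilde N)\big|\le Cn^{-1/2}+C|m_2-m|/n.$$
Always $D\le C\sqrt n$. Hence the left side has expectation $O(n^{-1/2})$.

Let $g$ be $1$-Lipschitz with $g(0)=0$, and let $g_0$ be its truncation at $\pm\ell\sqrt n$. By (4.1) and Gaussian concentration, $\mathbb E(\|F^G\|_\infty-\ell\sqrt n)_+\le C$. By (4.7), the same quantity for $F$ is at most $CL$. Since $\mathbb E\|F\|_\infty^2\le Cn^2$, the event $\{m_2<m/2\}$ is negligible. It follows that
$$\mathbb E[g(F)\mid N=n]=\sqrt{2\pi n}\,\mathbb E\big[g_0(F)\psi_{m/4}(\tilde N)\big]+O(L).\tag{4.8}$$

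The functional $f\mapsto\sqrt{2\pi n}\,g_0(f-f(0))\,\psi_{m/8}(f(0))$ is $C$-Lipschitz for $\|\cdot\|_*$; this is the reason for the weight $\ell$ in that norm. Also $\psi_{m/4}(y)=\mathbb E\psi_{m/8}(y+\sqrt{m/8}\,Z)$. So (4.7) with $s^2=m/8$ allows us to replace $(F,\tilde N)$ in (4.8) by its Gaussian counterpart $(F^G,\tilde N^G)$.

Put $N^G=\tilde N^G+\sqrt{m/4}\,Z$. Then $(F^G,N^G)$ has the covariance of $(F,N)$, and $\operatorname{Var}N^G=n$. By Bayes' formula,
$$\sqrt{2\pi n}\,\mathbb E\big[g_0(F^G)\psi_{m/4}(\tilde N^G)\big]=\mathbb E\big[g_0(F^G)\mid N^G=0\big]=\mathbb Eg_0(\sqrt n\,\mathfrak G_{\nu,n}).$$
Removing the truncation costs $O(1)$, again by Gaussian concentration. So the law of $F$ given $N=n$ is within $CL$ of that of $\sqrt n\,\mathfrak G_{\nu,n}$. Taking $g(f)=f(u)$ gives $\sup_u|\mathbb E[F(u)\mid N=n]|\le CL$. Recentring therefore costs at most $CL$, and the upper bound follows.

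*Step 4: the lower bound.* Let $G$ be as in the last part of the theorem. By Lemma 4.7 below, $\mathfrak G_{\nu,n}$ is such a process. Half the largest jump is a $1$-Lipschitz functional that vanishes on continuous paths. So Lemma 4.4 gives
$$\sqrt n\,d_W^{\mathfrak D}(\bar\chi_{\nu,n},G)\ge\tfrac12\mathbb EH-C.$$
It remains to bound the left side below by $c\ell$.

Fix a small $\alpha>0$. Take $\lfloor n/(2\alpha^4\ell)\rfloor$ disjoint intervals $I_i\subseteq(1/2,1]$ of length $\alpha^4\ell/n$. Let $g(f)$ be half the largest absolute increment of $f$ over these intervals. It is $1$-Lipschitz, and the Gaussian maximal inequality gives $\mathbb Eg(\sqrt n\,G)\le C\alpha^2\ell$.

Condition on $\mathcal G$ and the $V_z$, which together determine $N$. In either scheme, $m_1\ge m/2$ with probability tending to one, and we assume this. The increment of $\sqrt n\,\bar\chi_{\nu,n}$ over $I_i$ is $c_i-n_i$, where $c_i$ is now fixed and $n_i=\#\{z:U_z\in I_i\}$. Put $k=\lfloor\alpha\ell\rfloor$ and choose $k_i\in\{0,k\}$ with $|c_i-k_i|\ge k/2$.

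If the number of the $U_z$ were Poisson with mean $m_1$, the $n_i$ would be independent Poisson variables with mean in $[c\alpha^4\ell,C\alpha^4\ell]$. For small $\alpha$ we would then have
$$\mathbb P(n_i=k_i)\ge e^{-C\alpha^4\ell}(c\alpha^3)^{\alpha\ell}\ge n^{-1/2}.$$
Conditioning that number to equal $m_1$ multiplies probabilities by at most $C\sqrt n$. So the probability that $n_i\ne k_i$ for every $i$ is at most $C\sqrt n\,e^{-\sqrt n/\ell}$. Hence $\mathbb Eg(\sqrt n\,\bar\chi_{\nu,n})\ge\alpha\ell/5$. For small $\alpha$ this exceeds $C\alpha^2\ell$ by at least $\alpha\ell/10$. ∎

### 4.4 Approximation properties

Let $\Gamma_{\nu,n}(\varphi)=n^{-1}\operatorname{Var}\int\varphi\,d\xi$ be the covariance form in the Poisson scheme, and write $\|\varphi\|^2=\int\varphi^2d\mu$.

**Lemma 4.7.** *The limit $\Gamma_\kappa=\lim_n\Gamma_{\kappa,n}$ exists. Moreover $c\|\varphi\|^2\le\Gamma_{\nu,n}(\varphi)\le C\|\varphi\|^2$, and*
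$$|\Gamma_{\nu,n}(\varphi)-\Gamma_{\kappa,n}(\varphi)|\le C\|\kappa-\nu\|_1\|\varphi\|^2,\qquad|\Gamma_\kappa(\varphi)-\Gamma_{\kappa,n}(\varphi)|\le C\omega_\kappa(n^{-1/d})\|\varphi\|^2.$$

*Proof.* The lower bound is (4.3). Extend $\varphi$ by zero beyond $1$ and expand the second moment by the Mecke formula. Pairs of disjoint simplices give the squared mean. The other pairs give, with $y_1=0$,
$$\Gamma_{\nu,n}(\varphi)=\sum_{k\ge1}\frac1{k!}\int f_k(y)\Big(\int\prod_{i=1}^k\nu(x+n^{-1/d}y_i)\,dx\Big)dy_2\cdots dy_k,\tag{4.9}$$
where
$$f_k(y)=\sum_{\sigma\cup\tau=\{y_1,\dots,y_k\},\ \sigma\cap\tau\ne\emptyset}(-1)^{\#\sigma+\#\tau}\varphi(u(\sigma))\varphi(u(\tau)).$$
There are at most $3^k$ summands, and they vanish unless all points are within $4T$ of each other. Bounding each product by the mean of the two squares and using Lemma 4.1(a) gives $\int|f_k|\le C^k\|\varphi\|^2$.

The inner integral in (4.9) is at most $R^{k-1}$. It changes by at most $kR^{k-1}\|\kappa-\nu\|_1$ when $\nu$ is replaced by $\kappa$. For $\nu=\kappa$ it differs from $\int\kappa^k$ by at most $kR^{k-1}\omega_\kappa(4Tn^{-1/d})$. Since $\omega_\kappa$ is subadditive, summing over $k$ proves the claims. ∎

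*Proof of Theorems 3.2 and 3.3.* Let $\mathfrak G_\kappa$ be the centred Gaussian process with form $\Gamma_\kappa$, conditioned to vanish at $0$ in the binomial scheme.

Suppose that two covariance forms satisfy $|\Gamma'-\Gamma|\le\delta\Gamma$ and $\Gamma\le C\|\cdot\|^2$. Let $G$ be centred Gaussian with form $\Gamma$. On the closed linear span of the $G(u)$ in $L^2(\mathbb P)$, the form $\Gamma'$ is represented by a positive operator $\mathsf M$ with $\|\mathsf M-\mathrm{Id}\|\le\delta$. Then $G'(u)=\mathsf M^{1/2}G(u)$ is Gaussian with form $\Gamma'$. Since $\|\mathsf M^{1/2}-\mathrm{Id}\|\le\delta$, the form of $G-G'$ is at most $\delta^2\Gamma$. Dudley's bound gives $\mathbb E\|G-G'\|_\infty\le C\delta$.

Conditioning on $G(0)=0$ replaces $\Gamma(\varphi)$ by $\min_b\Gamma(\varphi+b\mathbf 1_{\{0\}})$, which preserves both hypotheses. So in either scheme Lemma 4.7 yields
$$d_W^{\mathfrak D}(\mathfrak G_{\kappa,n},\mathfrak G_\kappa)\le C\omega_\kappa(n^{-1/d}),\qquad d_W^{\mathfrak D}(\mathfrak G_{\kappa,n},\mathfrak G_{\nu,n})\le C\|\kappa-\nu\|_1.$$
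Together with Theorem 3.1, this proves Theorem 3.2 and (3.2).

For the optimality, put $h=a\wedge(R-\|\kappa\|_\infty)$. Choose disjoint sets $E,E'\subseteq\{\kappa\ge a\}$ of volume $\epsilon/(2h)$, named so that $\int_E\kappa\ge\int_{E'}\kappa$. Then $\nu=\kappa+h\mathbf 1_E-h\mathbf 1_{E'}$ satisfies $\|\kappa-\nu\|_1=\epsilon$ and $\int(\nu^2-\kappa^2)\ge h\epsilon$.

Take $\varphi=\mathbf 1_{(0,u]}$. In (4.9) we have $f_1=0$, $\int f_2=c_1u$ with $c_1>0$, and $\int|f_k|\le C^ku^{k-1}$. Hence
$$\Gamma_\nu(\varphi)-\Gamma_\kappa(\varphi)\ge\tfrac12c_1hu\epsilon-Cu^2\epsilon.$$
The same expansion shows that the covariance of $\mathfrak G(u)-\mathfrak G(0)$ with $\mathfrak G(0)$ is $O(u)$ and changes by $O(u\epsilon)$. So conditioning affects only the last term. For a fixed small $u$, the test function $|f(u)-f(0)|/2$ now gives $d_W^{\mathfrak D}(\mathfrak G_\kappa,\mathfrak G_\nu)\ge c\epsilon$. Applying Theorem 3.2 to both densities completes the proof. ∎

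### 4.5 Results on the bootstrap

*Proof of Theorem 3.4.* Apply (3.2), conditionally on the data, on the event $\{\hat\kappa_n\in B_1(\kappa,\epsilon_0)\}$. ∎

## Appendix A: Gaussian comparison for locally dependent measures

We prove Proposition 4.5. The cells of level $j\ge0$ are $\{0\}$ and the dyadic intervals of length $2^{-j}$. For a signed measure $\vartheta$, let $P_j\vartheta$ be the function equal to $\vartheta(I)/\mu(I)$ on each cell $I$ of level $j$. Put $P_j=0$ for $j<0$. We identify a function $h$ with the measure $h\,d\mu$, so that $P_j$ is an orthogonal projection in $L^2(\mu)$. Let $\mathcal H$ be the range of $P_J$, with Hilbert norm $|\cdot|$.

Put
$$Y_z=P_{j_z}\zeta_z,\qquad X_z=Y_z-\mathbb EY_z,\qquad s=\sqrt{\beta n},\qquad\varepsilon=2^{J/2}/s\le(A\ell)^{-1/2}.$$
Summands of large variation are thus averaged over longer intervals. By the choice of $j_z$,
$$|P_jY_z|\le\min(2^{j/2}M_z,\,2^{J/2}).\tag{A.1}$$
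We adjoin independent copies of the whole family $(\zeta_z)$. Conditions (H1) and (H2) continue to hold, with larger constants, for indices from different copies. Until $A$ is fixed, no constant depends on it.

The vector $P_JW/s$ is standard Gaussian in $\mathcal H$. Let $\mathcal I_k$ denote its $k$-fold Wiener integral. Hypercontractivity [10, Chapter 5] gives, for tensors $\Theta$ and $p\ge2$,
$$\|\mathcal I_k(\Theta)\|_{L^p(\mathbb P)}\le(p-1)^{k/2}\sqrt{k!}\,|\Theta|.\tag{A.2}$$

Call $f$ *admissible* if $f(x)=\mathbb Eg(x+P_JW)$ for some $g:\mathcal H\to\mathbb R$ that is $1$-Lipschitz for $\|\cdot\|_*$. Gaussian integration by parts gives
$$\nabla^kf(x)[h_1,\dots,h_k]=s^{1-k}\,\mathbb E\big[\nabla g(x+P_JW)[h_1]\;\mathcal I_{k-1}(h_2\otimes\dots\otimes h_k)\big].\tag{A.3}$$
In particular,
$$|\nabla^kf(x)[h_1,\dots,h_k]|\le\|h_1\|_*\sqrt{(k-1)!}\,\prod_{i\ge2}(|h_i|/s).\tag{A.4}$$
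So the Taylor series of $f$ and its derivatives converge uniformly on bounded sets.

**Lemma A.1.** *Let $f$ be admissible, $x\in\mathcal H$ and $k\ge3$. Let $z_1,\dots,z_k$ be indices from any of the copies, with repetitions allowed, and put $w=\max_iw_{z_i}$. Then*
$$\big|\mathbb E\nabla^kf(x)[Y_{z_1},\dots,Y_{z_k}]\big|\le\frac{w\ell}n\,C^k\big(\varepsilon\sqrt{\ell+k}\big)^{k-3}.\tag{A.5}$$
*If $A$ is large and $k\le2\ell$, then for all $t_1,\dots,t_k\in[0,1]$,*
$$\Big|\mathbb E\nabla^kf\Big(x+\sum_it_iX_{z_i}\Big)[X_{z_1},\dots,X_{z_k}]\Big|\le\frac{w\ell}n\,C^kA^{-(k-3)/2}.\tag{A.6}$$

*Proof.* Abbreviate the index $z_i$ by $i$, and put $D_j=P_j-P_{j-1}$. Telescoping over the levels and the factors gives
$$Y_1\otimes\dots\otimes Y_k=\sum_{i=1}^k\sum_{j=0}^J\Big(\bigotimes_{l<i}P_jY_l\Big)\otimes D_jY_i\otimes\Big(\bigotimes_{l>i}P_{j-1}Y_l\Big).$$
Fix $i$, and let $\Xi_j$ be the tensor product of the $k-1$ factors other than $D_jY_i$. Apply (A.3) with $h_1=D_jY_i$. The contribution of $i$ to (A.5) is then at most
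$$s^{1-k}\Big(\mathbb E\max_u|\mathcal I_{k-1}(\Theta_u)|+\ell\,\mathbb E|\mathcal I_{k-1}(\Theta_0)|\Big).\tag{A.7}$$
Here $u$ runs over the $2^J\le n$ positive grid points, and the deterministic tensors are
$$\Theta_u=\sum_{j=0}^J\mathbb E\big[(D_jY_i)((0,u])\,\Xi_j\big],\qquad\Theta_0=\mathbb E\big[Y_i(\{0\})\,\Xi_0\big].$$
For $j\ge1$, the function $D_jY_i=\mathbf 1\{j\le j_i\}D_j\zeta_i$ integrates to zero on every cell of level $j-1$. So, with $I_{-1}(u)=(0,1]$,
$$|(D_jY_i)((0,u])|\le|\zeta_i|(I_{j-1}(u))\qquad(j\ge0).\tag{A.8}$$

By (A.1) and (H1), $|\Theta_0|\le Cw2^{J(k-3)/2}$. By (A.2) with $p=2$, the second term of (A.7) therefore satisfies the bound in (A.5). For the first term we distinguish two cases.

*The case $k\ge4$.* Use the first bound of (A.1) for three factors of $\Xi_j$ and the second bound for the others. By (A.8) and (H1),
$$|\Theta_u|\le Cw\sum_{j\le J}2^{-j}\,2^{3j/2}\,2^{J(k-4)/2}\le Cw2^{J(k-3)/2}.$$
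Take $p=2+\ell/(k-1)$ in (A.2), so that $n^{1/p}\le e^{k-1}$. This gives
$$\mathbb E\max_u|\mathcal I_{k-1}(\Theta_u)|\le\big(e\sqrt{\ell+k}\big)^{k-1}\max_u|\Theta_u|,$$
which proves (A.5).

*The case $k=3$.* Regard $\Theta_u$ as a bilinear form, and let $a_1,a_2,\dots$ be the eigenvalues of its symmetrization. By (A.1), (A.8) and (H1), each level contributes at most $Cw$ to the trace norm. Hence $\sum_r|a_r|\le Cw\ell$. We claim that $\max_r|a_r|\le Cw$.

Let $\varphi\in\mathcal H$ be a unit vector, and let $\varphi_j$ be the pointwise maximum, over the levels $0,\dots,j$, of the cell averages of the absolute value of $\varphi$. Then $\varphi_j$ is constant on the cells of level $j$, and $\varphi_j\le2\varphi_{j-1}$ for $j\ge1$. Doob's inequality gives $\int\varphi_J^2d\mu\le4$. Both $|\langle P_jY_l,\varphi\rangle|$ and $|\langle P_{j-1}Y_l,\varphi\rangle|$ are at most $\int\varphi_j\,d|\zeta_l|$. So (A.8) and the Cauchy–Schwarz inequality give
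$$|\Theta_u(\varphi,\varphi)|\le C\sum_{l\ne i}\sum_{j=0}^J\mathbb E\Big[M_l\iint\mathbf 1\{v\in I_j(u)\}\,\varphi_j(v')^2\,|\zeta_i|(dv)\,|\zeta_l|(dv')\Big].$$
We split the double integral into three parts.

* By (H1), the part $v'=0$ contributes at most $Cw\sum_j2^{-j}\varphi(0)^2\le Cw$.
* Apply (H2) to each interval of level $j$. The part $v'\notin\{0,v\}$ contributes at most $Cw\sum_j2^{-j/2}\int\varphi_j^2d\mu\le Cw$.
* On the diagonal use $|\zeta_l|(\{v\})\le M_l$ and (H1). The contribution is at most $Cw$ times
$$\sum_j2^{-j}\varphi_j(u)^2=2\sum_j\int_{I_j(u)\setminus I_{j+1}(u)}\varphi_j^2\,d\mu\le2\int\varphi_J^2\,d\mu\le8.$$

This proves the claim, and it follows that $\sum_ra_r^2\le Cw^2\ell$. Now $\mathcal I_2(\Theta_u)=\sum_ra_r(Z_r^2-1)$ with independent standard normal $Z_r$. Bernstein's inequality gives
$$\mathbb P\big(|\mathcal I_2(\Theta_u)|>Cw(\sqrt{\ell y}+y)\big)\le2e^{-y},\qquad y>0.$$
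A union bound yields $\mathbb E\max_u|\mathcal I_2(\Theta_u)|\le Cw\ell$, which completes the proof of (A.5).

*Proof of (A.6).* Writing each $\mathbb EY_z$ as the mean of a fresh copy shows that (A.5) also holds for the $X_{z_i}$, with $C$ doubled. Expand $\nabla^kf$ in its Taylor series at $x$. The left side of (A.6) is at most
$$\frac{w\ell}n\sum_{r\ge0}\frac{k^r}{r!}\,C^{k+r}\big(\varepsilon\sqrt{\ell+k+r}\big)^{k+r-3}.$$
We have $\ell+k+r\le3\ell(1+r/k)$ and
$$\frac{k^r}{r!}(1+r/k)^{(k+r)/2}\le e^r\frac{(k+r)^r}{r!}\le e^{k+2r}.$$
So the $r$th summand is at most $(e^2C)^{k+r}(3/A)^{(k+r-3)/2}$. For large $A$ this is a convergent geometric series. ∎

*Proof of Proposition 4.5.* Put $S=\sum_zX_z$.

*Step 1: interpolation.* We first show that, for large $A$,
$$|\mathbb Ef_0(S)-\mathbb Ef_0(S^G)|\le C\ell\quad\text{for every admissible }f_0.\tag{A.9}$$
The series defining $S$ converges in $L^2$, so we may assume that the index set is finite. Write $S_\Lambda=\sum_{z\in\Lambda}X_z$.

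Let $S^G$ be independent of $S$, and fix $\theta\in(0,1)$. The function $f=\mathbb Ef_0(\cdot+\sqrt{1-\theta^2}\,S^G)$ is admissible. By Gaussian integration by parts, the derivative in $\theta$ of $\mathbb Ef_0(\theta S+\sqrt{1-\theta^2}\,S^G)$ equals
$$\sum_z\Big(\mathbb E\nabla f(\theta S)[X_z]-\theta\sum_{y\simeq z}\mathbb E\nabla^2f(\theta S)[X'_z,X'_y]\Big).\tag{A.10}$$
Here $(X'_z)$ is an independent copy, and $y\simeq z$ means that $y$ is $z$ or a neighbour of $z$. It suffices to bound (A.10) by $C\ell$.

*Step 2: an expansion over connected sets.* Put $\Delta_yh=h(\cdot+\theta X_y)-h$ and $k_*=\lceil\ell\rceil$. Given a set $\Lambda$ and a root $z\notin\Lambda$, start from the pair $(\gamma,\Lambda')=(\{z\},\Lambda)$. As long as $\#\gamma<k_*$ and $\Lambda'$ contains a neighbour of $\gamma$, take the first such neighbour $y$ and replace the pair by the two pairs
$$(\gamma,\Lambda'\setminus\{y\})\qquad\text{and}\qquad(\gamma\cup\{y\},\Lambda'\setminus\{y\}).$$
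This procedure is deterministic. Since $h(\theta S_{\Lambda'})=(h+\Delta_yh)(\theta S_{\Lambda'\setminus\{y\}})$, summing over the final pairs gives
$$h(\theta S_\Lambda)=\sum_{(\gamma,\Lambda')}\Big(\prod_{y\in\gamma\setminus\{z\}}\Delta_y\Big)h(\theta S_{\Lambda'}).\tag{A.11}$$
The sets $\gamma$ are distinct and connected, and they contain $z$. So at most $(eK)^k$ of them have size $k$. If $\#\gamma<k_*$, then $S_{\Lambda'}$ is independent of $(X_y)_{y\in\gamma}$.

Apply (A.11) with $\Lambda$ the complement of $\{z\}$ and $h=\nabla f(\cdot+\theta X_z)[X_z]$. Write each difference as $\Delta_yh=\theta\int_0^1\nabla h(\cdot+t\theta X_y)[X_y]\,dt$. After conditioning on $S_{\Lambda'}$, a term with $3\le\#\gamma=k<k_*$ is an average of expressions bounded by (A.6). We call such a term a *remainder of order $k$*.

The terms with $\#\gamma\le2$ are those with $\gamma=\{z,y\}$, one for each $y\simeq z$. By Taylor's formula, independence and $\mathbb EX_z=0$, the expectation of such a term is
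$$\theta\,\mathbb E\nabla^2f(\theta S_{\Lambda'})[X'_z,X'_y]$$
plus at most two remainders of order $3$.

To match this with (A.10), restore the at most $2K+2$ indices missing from $\Lambda'$, one at a time. Restoring $v$ to a set $\Lambda$ changes the expression by $\theta\,\mathbb Eh(\theta S_\Lambda)$, where $h=\Delta_v\nabla^2f(\cdot)[X'_z,X'_y]$. Expand this by (A.11) with root $v$. Each term with $\#\gamma<k_*$ is a remainder of order $\#\gamma+2\ge3$.

Thus the summand of $z$ in (A.10) consists of at most $C^k$ remainders of each order $3\le k\le k_*+1$, and of at most $C^{k_*}$ terms with $\#\gamma=k_*$. A remainder of order $k$ involves only indices within graph distance $k$ of $z$. The largest weight among these indices, summed over $z$, is at most $(K+1)^kKn$. To the terms with $\#\gamma=k_*$ we apply (A.4), using $|X_y|\le2\varepsilon s$ and $\mathbb E\|X_z\|_*\le C\ell w_z$. Altogether, (A.10) is bounded in absolute value by
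$$\ell\sum_{k\ge3}C^kA^{-(k-3)/2}+Cn\ell\,(C/\sqrt A)^{k_*-1}.$$
We now fix $A$ so large that this is $O(\ell)$. This proves (A.9), that is, $d_*(S+P_JW,\,S^G+P_JW)\le C\ell$.

*Step 3: removing the projections.* Put $E=\sum_z(\zeta_z-Y_z)$. If $j_z\ge0$, then $\zeta_z-Y_z$ has no atom at $0$, and $|(\zeta_z-Y_z)((0,u])|\le\rho_z(u)$. If $j_z<0$, then $M_z^2>2^J$, so (H1) gives
$$\sum_z\mathbb E\big[M_z|\zeta_z|([0,1]);\,j_z<0\big]\le Cn2^{-2J}\le C\ell^2/n.$$
Consequently $\mathbb E\|E-\mathbb EE\|_*\le2\,\mathbb E\max_u\sum_z\rho_z(u)+C$.

On the Gaussian side, realize $(\zeta^G,S^G)$ with the joint covariance of $(\zeta,S)$. Its difference has the covariance of $E$. The variance of a sum over the dependency graph is at most $K+1$ times the sum of the second moments. So (4.5) and the last display give
$$\operatorname{Var}E((0,u])\le Cn2^{-J}\le C\ell,\qquad\operatorname{Var}E(\{0\})\le C\ell^2/n.$$
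For an interval $I\subseteq(0,1]$, the argument for (4.5) gives
$$\mathbb EY_z(I)^2\le\sum_{j=0}^J4^{j+1-J}\,\mathbb E\big[M_z^5\,(P_j|\zeta_z|)(I)\big]\le Cw_z|I|.$$
The same bound holds for $\zeta_z$ by (H1). Hence $\operatorname{Var}E(I)\le Cn|I|$, and (4.1) yields $\mathbb E\|\zeta^G-S^G\|_*\le C\ell$. In the same way, $\mathbb E\|W-P_JW\|_*\le C\ell$. The triangle inequality completes the proof. ∎
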